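\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the path-testing theorem]
{Critical Maz'ya--$\Phi$ Inequalities without Decoupling:\\
A Short Proof of the Path-Testing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
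We give a short proof of the path-testing theorem of Long and Zou, which
characterizes critical Maz'ya--$\Phi$ inequalities for vector measures,
position-dependent nonlinearities, and kernels built on nested convex shells.
The hypotheses and conclusions are unchanged. Earlier proofs split the
potential into scales and estimate the nonlinear interaction between them. We
leave the potential whole and use one partition of unity, indexed by the points
of the source. Each piece of the integral is a path sum up to a bounded error,
and the error is controlled by an estimate for a single translate of the kernel.
The criterion for measurable targets and the anisotropic inequality conjectured
by Stolyarov follow.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background}

Let $p>1$ and let $K\ne0$ be a kernel on $\R^d$, homogeneous of degree $-d/p$.
Convolution with $K$ does not map $L^1$ into $L^p$, because all dyadic annuli
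contribute equally to $\int|K|^p$. When $|\cdot|^p$ is replaced by a
$p$-homogeneous function $\Phi$ that changes sign, these contributions may
cancel, and one can ask whether $|\int\Phi(K*f)|\le C\|f\|_1^p$.
Maz'ya~\cite{Mazya} conjectured such an inequality for the gradient of the
Newtonian potential. Stolyarov proved it for homogeneous kernels with Lipschitz
angular part, on the whole space~\cite{StWhole} and on smooth
domains~\cite{StDomains}.

Long and Zou~\cite{LZ} recently found a necessary and sufficient condition in a
much wider setting. The three theorems below are their Theorems~1.1--1.3. The
third is the main one and implies the other two. Our contribution is a simpler
proof.

\subsection{Two criteria for homogeneous kernels}\label{sec:homogeneous}

Vectors carry the Euclidean norm and matrices the operator norm. A best
constant is $+\infty$ when the inequality in question fails. Fix
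$\mathbf a=(a_1,\dots,a_d)\in(0,\infty)^d$ with $\sum_ja_j=d$ and put
$T_tx:=(t^{a_j}x_j)_{j=1}^d$. Let $K:\R^d\to\R^\ell$ and $\Phi:\R^\ell\to\R$ be
Lipschitz on the unit spheres and satisfy
\[
 K(T_tx)=t^{-d/p}K(x),\qquad \Phi(tu)=t^p\Phi(u)\qquad(t>0).
\]
Write $L_\Phi$ for the sum of the supremum norm and the Lipschitz constant of
$\Phi$ on the unit sphere, and define $L_K$ in the same way. The constants in
the next two theorems depend only on $d,\ell,p,\mathbf a,L_K,L_\Phi$.

\begin{theorem}\label{thm:target}
Let $\mathbf a=(1,\dots,1)$ and let $\Omega\subset\R^d$ be measurable with
$0<|\Omega|<\infty$. Denote by $C_\Omega^*$ the best constant in
$|\int_\Omega\Phi(K*f)\dd x|\le C\|f\|_1^p$ for $f\in L_c^\infty(\R^d;\R)$, and
put
\[
 \mathfrak P_\Omega:=\sup_{\substack{y\in\R^d,\ \sigma=\pm1\\0<r<R<\infty}}
 \biggl|\int_{\Omega\cap\{r<|x-y|<R\}}\Phi\bigl(\sigma K(x-y)\bigr)\dd x\biggr|.
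\]
Then $1+C_\Omega^*\asymp1+\mathfrak P_\Omega$.
\end{theorem}

\begin{theorem}\label{thm:aniso}
The bound $|\int_{\R^d}\Phi(K*f)\dd x|\lesssim\|f\|_1^p$ holds for all
$f\in C_c^\infty(\R^d;\R)$ of integral zero exactly when
\begin{equation}\label{eq:cancel}
 \int_{\Sph^{d-1}}\Phi\bigl(\sigma K(\omega)\bigr)
 \sum_{j=1}^da_j\omega_j^2\dd\omega=0\qquad(\sigma=\pm1).
\end{equation}
\end{theorem}

Theorem~\ref{thm:aniso} was Conjecture~5.1 of \cite{StWhole}. Its isotropic case
contains Maz'ya's conjecture.

\subsection{The general setting: convex shells and path testing}

Fix integers $d,m,\ell\ge1$ and $p>1$, and let $p'=p/(p-1)$. Let $A_n\subset\R^d$,
$n\in\Z$, be compact convex sets with nonempty interior such that $A_n=-A_n$ and,
for some $C_s\ge1$ and $b_*>0$,
\begin{equation}\label{eq:contraction}
 A_{n+1}\subset A_n,\qquad A_{n+i}\subset C_s2^{-b_*i}A_n\qquad(i\ge0).
\end{equation}
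We use the notation
\[
 O_n:=\operatorname{int}A_n,\quad E_n:=O_n\setminus O_{n+1},\quad
 V_n:=|A_n|,\quad D_n(h):=\inf\{t>0:h\in tA_n\}.
\]
The kernel is now $K:=\sum_nH_n$, where the Borel maps
$H_n:\R^d\to\mathcal L(\R^m,\R^\ell)$ satisfy
\begin{equation}\label{eq:kernel}
 |H_n|\le C_0V_n^{-1/p}\one_{E_n},\qquad
 \|H_n(\cdot-h)-H_n\|_1\le C_1V_n^{1/p'}\vartheta\bigl(D_n(h)\bigr)
 \quad(h\in\R^d).
\end{equation}
Here $\vartheta:[0,\infty)\to[0,\infty)$ is nondecreasing and
$\mathcal D_\vartheta:=\|\vartheta\|_\infty+\int_0^1\vartheta(t)\dd t/t<\infty$.

The nonlinearity $\Psi:\R^d\times\R^\ell\to\R$ is measurable in its first
variable. For almost every $x$ the function $\Psi(x,\cdot)$ is positively
$p$-homogeneous, and
$L_\Psi:=\operatorname*{ess\,sup}_xL_{\Psi(x,\cdot)}<\infty$.

A \emph{source} is a finite $\R^m$-valued Borel measure $\nu$ on $\R^d$, and
$\|\nu\|:=|\nu|(\R^d)$ is its total variation. The class $\mathcal X$ consists
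of the sources with compact support for which $K*\nu\in L^p_{\rm loc}$. We study
the inequality
\begin{equation}\label{eq:main}
 \biggl|\int_{\R^d}\Psi\bigl(x,K*\nu(x)\bigr)\dd x\biggr|\le C\|\nu\|^p.
\end{equation}
A \emph{path} is a finitely supported sequence $\mathbf v=(v_n)_{n\in\Z}$ in
$\R^m$, and its variation is $D(\mathbf v):=\sum_n|v_n-v_{n+1}|$. Put
\begin{gather*}
 q_{n,y}(v):=\int_{\R^d}\Psi\bigl(x,H_n(x-y)v\bigr)\dd x,\qquad
 \mathfrak V:=\sup_{y\in\R^d,\ \mathbf v\ne0}
 \frac{|\sum_nq_{n,y}(v_n)|}{D(\mathbf v)^p},\\
 \mathfrak T(y,v):=\sum_{n\le0}\int_{\R^d}
 \bigl|\Psi\bigl(x,H_n(x-y)v\bigr)\bigr|\dd x.
\end{gather*}

\begin{theorem}\label{thm:main}
In this setting the following assertions hold, with comparison constants that
depend only on $d,m,\ell,p,C_s,b_*,C_0,C_1,\mathcal D_\vartheta$.
\begin{enumerate}
\item If $\nu\in\mathcal X$ and $\nu(\R^d)=0$, then
$\Psi(\cdot,K*\nu)\in L^1(\R^d)$. The best constant $C_\circ^*$ in
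\eqref{eq:main} for these sources satisfies
\[
 L_\Psi+C_\circ^*\asymp L_\Psi+\mathfrak V.
\]
\item Fix $y\in\R^d$. One has $\Psi(\cdot,K*\nu)\in L^1(\R^d)$ for all
$\nu\in\mathcal X$ if and only if $\mathfrak T(y,v)<\infty$ for all $v\in\R^m$.
In that case the best constant $C^*$ in \eqref{eq:main} on $\mathcal X$
satisfies
\[
 L_\Psi+C^*\asymp L_\Psi+\mathfrak V.
\]
\item The best constants in \textup{(i)} and \textup{(ii)} stay the same if only
sources in $C_c^\infty(\R^d;\R^m)$ are admitted. For a given $v$, the condition
$\mathfrak T(y,v)<\infty$ depends neither on $y$ nor on the index at which the
sum is cut off.
\end{enumerate}
In particular, each of the two best constants is finite exactly when
$\mathfrak V$ is.
\end{theorem}

\subsection{Strategy of the proof and organization}

Normalize $C_0=1$ and put
\begin{equation}\label{eq:weights}
 k:=\sum_{n\in\Z}V_n^{-1/p}\one_{E_n},\qquad \mu:=|\nu|,\qquad
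 \pi_y(x):=\frac{k(x-y)}{k*\mu(x)}.
\end{equation}
Then $\int\pi_y\dd\mu(y)=1$ almost everywhere, so it suffices to bound
$\int\Psi(x,K*\nu)\,\pi_y\dd x$ for one center $y$ at a time. On the shell
$y+E_n$ we move the mass inside $y+O_n$ to $y$ and discard the mass outside,
in $K*\nu$ and in $k*\mu$ simultaneously. This turns the integral over the shell
into $q_{n,y}(v_n)$ for a sequence $(v_n)$ of bounded variation.

The reason this works is that $\Psi(x,K*\nu)/(k*\mu)$ has degree $p-1$ in the two
potentials, and $k^{p-1}$ is locally integrable whereas $k^p$ need not be.
Concentrations of the source away from $y$ therefore do no harm, and Jensen's
inequality reduces the error to that made for a single point mass.

Section~\ref{sec:kernel} contains this point-mass estimate and
Section~\ref{sec:upper} the upper bound. In Section~\ref{sec:far} one far-field
estimate gives integrability, smooth approximation, and the lower bound.
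Theorems~\ref{thm:target} and~\ref{thm:aniso} are deduced in
Section~\ref{sec:scalar}.

\subsection{Relation to earlier proofs}

For general nonlinearities, the proofs in \cite{StWhole,StDomains,LZplanar,LZ}
have two halves. One half bounds $\sum_n\int\Psi(x,H_n*\nu)\dd x$. The other
decouples the scales, showing that
$\Psi(\cdot,K*\nu)-\sum_n\Psi(\cdot,H_n*\nu)$ is bounded in $L^1$. In
\cite{StWhole} the halves are Theorems~2.2 and~2.3. In \cite{LZ} they are
Lemma~2.2 and Proposition~3.1, and that proposition also enters the proofs of
integrability, approximation, and necessity.

We never form the potentials $H_n*\nu$, and we need neither half. The convexity
defect, the small-scale envelopes, the slicing of convex bodies, and the
convergence theory of the decoupled series in \cite{LZ} all drop out. In return
we do not obtain the decoupling estimate, which has its own interest but is not
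part of Theorem~\ref{thm:main}.

Several ideas are taken from \cite{LZ}. Its authors already distribute integrals
over the points of the source, separately for each $H_n*\nu$ and with the weights
$\one_{E_n}(x-y)/\mu(x-E_n)$. The normalization \eqref{eq:path} of the path, the
summation \eqref{eq:masses}, and the test sources of Lemma~\ref{lem:lower} come
from their Lemmas~2.1, 2.2 and~4.2. They also handle infinity by comparison with
a point mass, and they sum by parts along paths. The new step here is to apply
the weights \eqref{eq:weights} to the whole potential, which leads to
Proposition~\ref{prop:center}.

That step has a classical model. If $K=k$, $\nu=\mu$ and $\Psi(x,u)=|u|^p$, then
$\int\Psi(x,K*\nu)\,\pi_y\dd x$ is the nonlinear potential $k*(k*\mu)^{p-1}(y)$
of Maz'ya and Havin~\cite{MH}, and the path sum is a potential of Wolff
type~\cite{HW}. Proposition~\ref{prop:center} is a signed version, with additive
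error, of the comparison between them. Lemma~\ref{lem:shell} is a variant of
H\"ormander's kernel condition~\cite{Hormander}, and for $p=2$ a reduction to
two-point kernel bounds appears in \cite[Section~3]{StWhole}. No result from
these papers is used below.

\section{The positive majorant and translates of the kernel}\label{sec:kernel}

In Sections~\ref{sec:kernel}--\ref{sec:far}, implicit constants depend only on
the data listed in Theorem~\ref{thm:main}. Dividing $K$ by a constant, we assume
$C_0=1$, so that $|K|\le k$. We also set $\Psi(x,\cdot)=0$ for $x$ in the
exceptional null set. Translating $\Psi$ in $x$ preserves $L_\Psi$,
$\mathfrak V$ and the best constants, so any given center may be moved to the
origin.

\subsection{Two elementary inequalities}

By \eqref{eq:contraction}, the shells $E_n$ partition $\R^d\setminus\{0\}$ and
$V_{n+i}\lesssim2^{-db_*i}V_n$ for $i\ge0$. If $n$ is the least index with
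$V_n^{-1/p}>t$, then $\{k>t\}\subset O_n$. Hence $|\{k>t\}|\le t^{-p}$ for all
$t>0$. For $0<r<p$, $z\in\R^d$ and measurable $S$ it follows that
\begin{equation}\label{eq:weak}
 \int_Sk(x-z)^r\dd x\le\int_0^\infty rt^{r-1}\min(|S|,t^{-p})\dd t
 =\frac p{p-r}\,|S|^{1-r/p}.
\end{equation}
The case $r=1$ shows that $k*|\nu|\in L^1_{\rm loc}$ for every source. Since $k$
is even, it also shows that $K*f$ is bounded for $f\in L_c^\infty$, so
$L_c^\infty\subset\mathcal X$.

\begin{lemma}\label{lem:cone}
Let $s>0$, and let $g$ be a scalar or vector function on a subset $\Sigma$ of a
closed Euclidean unit ball, with $\sup|g|+\Lip g\le L$. If $a,b\ge0$,
$\xi,\eta\in\Sigma$ and $|a\xi-b\eta|+|a-b|\le t$, then
\[
 |a^sg(\xi)-b^sg(\eta)|\lesssim_sL\,t\,(a+t)^{s-1}.
\]
The right side is read as zero when $t=0$.
\end{lemma}

\begin{proof}
Let $\tau:=|a\xi-b\eta|+|a-b|$ and $c:=\max(a,b)$. We may assume $\tau>0$. Since
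$c|\xi-\eta|\le\tau$ and $|a^s-b^s|\le\max(1,s)c^{s-1}\tau$, the left side is
$\lesssim_sL\tau c^{s-1}$. Finally, $c\le a+\tau\le3c$, and $\tau(a+\tau)^{s-1}$
increases with $\tau$.
\end{proof}

Taking $\Sigma=\Sph^{\ell-1}$, $g=\Psi(x,\cdot)$ and $s=p$, we obtain
\begin{equation}\label{eq:increment}
 |\Psi(x,u+w)-\Psi(x,u)|\lesssim L_\Psi\bigl(|u|^{p-1}|w|+|w|^p\bigr).
\end{equation}
In particular, $\Psi(x,\cdot)$ has Lipschitz constant $\lesssim L_\Psi$ on the
unit ball.

\subsection{One translate on one shell}

For $x\in E_n$ and $z\in\R^d$, define
\[
 \rho(x,z):=V_n^{1/p}\Bigl(\bigl|K(x-z)-\one_{O_n}(z)K(x)\bigr|
 +\bigl|k(x-z)-\one_{O_n}(z)k(x)\bigr|\Bigr).
\]
This is the relative error at $x$ made by moving a unit mass from $z$ to the
origin if $z\in O_n$, and by discarding it otherwise. Note that $\rho(x,0)=0$.
Put $\eps:=b_*/\max(p,p')$ and
\[
 \gamma_i:=2^{-\eps|i|}+\one_{\{i\ge0\}}\,\vartheta(C_s2^{-b_*i})
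 \qquad(i\in\Z).
\]
Since $\vartheta$ is monotone and $\mathcal D_\vartheta<\infty$, the integral
test gives $\sum_i\gamma_i\lesssim1$.

\begin{lemma}\label{lem:shell}
Let $r=1$ or $r=\max(1,p-1)$. For all $j,n\in\Z$ and $z\in E_j$,
\[
 \frac1{V_n}\int_{E_n}\rho(x,z)^r\dd x\lesssim\gamma_{j-n}.
\]
\end{lemma}

\begin{proof}
\emph{Case 1: $j\ge n$.}
Here $z\in O_n$. On $E_n\cap(z+E_n)$ we have $k(x-z)=k(x)$, so
$\rho=V_n^{1/p}|H_n(x-z)-H_n(x)|\le2$. By \eqref{eq:kernel}, this set contributes
$\lesssim\vartheta(D_n(z))\le\vartheta(C_s2^{-b_*(j-n)})$.

The remaining set $S:=E_n\setminus(z+E_n)$ satisfies $|S|\lesssim\delta V_n$,
where $\delta:=C_s2^{-b_*(j-n-1)}$. This is clear if $\delta\ge1$. If $\delta<1$,
then $j>n$ and $z\in\delta O_{n+1}\subset\delta O_n$, so convexity and symmetry
give
\[
 S\subset\bigl(O_n\setminus(1-\delta)O_n\bigr)\cup
 \bigl((1+\delta)O_{n+1}\setminus O_{n+1}\bigr),
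\]
and the bound follows. As $\rho\le2+2V_n^{1/p}k(x-z)$ and $1-r/p\ge\eps/b_*$,
inequality \eqref{eq:weak} shows that $S$ contributes
$\lesssim(|S|/V_n)^{1-r/p}\lesssim2^{-\eps(j-n)}$.

\smallskip
\emph{Case 2: $j<n$.}
Now $\rho\le2V_n^{1/p}k(x-z)$. Fix an integer $J$ with
$C_s2^{-b_*(J-1)}\le1/2$, so that $2O_{j+J}\subset O_{j+1}$. For $n<j+J$ the bound
$O(1)$ supplied by \eqref{eq:weak} is enough. For $n\ge j+J$ and $x\in E_n$ we
have $x-z\notin O_{j+J}$, since otherwise $z\in2O_{j+J}\subset O_{j+1}$. Hence
$\rho\le2(V_n/V_{j+J})^{1/p}\lesssim2^{-\eps(n-j)}$ on $E_n$.
\end{proof}

\section{The partition of unity and the upper bound}\label{sec:upper}

Let $\nu$ be a source with $\|\nu\|=1$, and write $\mu:=|\nu|$, $U:=K*\nu$ and
$F:=k*\mu$. Almost everywhere, $0<F<\infty$ and $|U|\le F$, so the weights
$\pi_y=k(\cdot-y)/F$ are well defined. For a center $y\in\R^d$ put
\begin{equation}\label{eq:path}
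 \lambda_n:=\mu(y+O_n),\qquad v_n:=\frac{\nu(y+O_n)}{\lambda_n^{1/p}}.
\end{equation}
Here and below $0/0=0$.

\begin{proposition}\label{prop:center}
For every $y\in\R^d$ we have $|v_n|\le1$, $\sum_n|v_n-v_{n+1}|\lesssim1$, and
\begin{equation}\label{eq:center}
 \sum_{n\in\Z}\int_{y+E_n}
 \bigl|\Psi\bigl(x,U(x)\bigr)\pi_y(x)-\Psi\bigl(x,H_n(x-y)v_n\bigr)\bigr|\dd x
 \lesssim L_\Psi.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $y=0$. Let $\mu_j:=\mu(E_j)=\lambda_j-\lambda_{j+1}$. Omitting the
terms with $\mu_j=0$, we have
\begin{equation}\label{eq:masses}
 \sum_j\mu_j\lambda_j^{s-1}\le\sum_j\int_{\lambda_{j+1}}^{\lambda_j}t^{s-1}\dd t
 \le\frac1s\qquad(0<s\le1).
\end{equation}

\emph{Step 1: The path.}
Write $v_n=\lambda_n^{1/p'}\cdot\nu(O_n)/\lambda_n$, which shows that
$|v_n|\le1$. Lemma~\ref{lem:cone} with $g(\xi)=\xi$, $s=1/p'$ and $t=2\mu_n$ gives
$|v_n-v_{n+1}|\lesssim\mu_n\lambda_n^{1/p'-1}$. The variation bound follows from
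\eqref{eq:masses}.

\smallskip
\emph{Step 2: The error on one shell.}
For almost every $x\in E_n$, apply Lemma~\ref{lem:cone} to $g=\Psi(x,\cdot)$ on
the unit ball, with $s=p-1$ and
\[
 a=\lambda_n,\qquad \xi=\frac{V_n^{1/p}H_n(x)\nu(O_n)}{\lambda_n},\qquad
 b=V_n^{1/p}F(x),\qquad \eta=\frac{U(x)}{F(x)}.
\]
Because $k(x)=V_n^{-1/p}$, homogeneity gives
\[
 a^{p-1}g(\xi)=V_n\Psi\bigl(x,H_n(x)v_n\bigr),\qquad
 b^{p-1}g(\eta)=V_n\Psi\bigl(x,U(x)\bigr)\pi_0(x),
\]
and the definition of $\rho$ gives
\[
 |a\xi-b\eta|+|a-b|\le t(x):=\int\rho(x,z)\dd\mu(z).
\]
The $n$th term of \eqref{eq:center} is therefore $\lesssim L_\Psi I_n$, where
\[
 I_n:=\frac1{V_n}\int_{E_n}t(x)\bigl(\lambda_n+t(x)\bigr)^{p-2}\dd x.
\]
Since $\mu$ is a probability measure, Jensen's inequality and
Lemma~\ref{lem:shell} yield
\begin{equation}\label{eq:mean}
 \frac1{V_n}\int_{E_n}t(x)^r\dd x\lesssim e_n:=\sum_j\gamma_{j-n}\mu_j
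 \qquad\text{for }r=1\text{ and }r=\max(1,p-1).
\end{equation}

\emph{Step 3: Summation.}
It remains to show that $\sum_nI_n\lesssim1$. If $p\ge2$, then
$t(\lambda_n+t)^{p-2}\lesssim t+t^{p-1}$, so
$\sum_nI_n\lesssim\sum_ne_n\le\sum_i\gamma_i\lesssim1$.

If $p<2$, the function $t\mapsto t(\lambda_n+t)^{p-2}$ vanishes at $0$, is
increasing, and is concave, its second derivative being
$(p-2)(\lambda_n+t)^{p-4}(2\lambda_n+(p-1)t)$. As $|E_n|\le V_n$, Jensen's
inequality and \eqref{eq:mean} give $I_n\lesssim e_n(\lambda_n+e_n)^{p-2}$.
Moreover,
\[
 \lambda_n+e_n\ge2^{-\eps(n-j)_+}\lambda_j\qquad(j\in\Z).
\]
For $j\ge n$ this holds because $\lambda_n\ge\lambda_j$. For $j<n$ it holds
because
$e_n\ge2^{-\eps(n-j)}\sum_{j\le i<n}\mu_i=2^{-\eps(n-j)}(\lambda_j-\lambda_n)$.
Expanding the first factor $e_n$ and using \eqref{eq:masses}, we conclude that
\[
 \sum_nI_n\lesssim\sum_j\mu_j\lambda_j^{p-2}
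 \sum_n\gamma_{j-n}2^{\eps(2-p)(n-j)_+}
 \le\frac1{p-1}\Bigl(\sum_{i\ge0}\gamma_i+\sum_{i>0}2^{-\eps(p-1)i}\Bigr)
 \lesssim1.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:upper}
Every source $\nu$ with $\Psi(\cdot,K*\nu)\in L^1(\R^d)$ satisfies
\eqref{eq:main} with $C\lesssim L_\Psi+\mathfrak V$.
\end{corollary}

\begin{proof}
Assume $\|\nu\|=1$. Since $\pi_y\ge0$ and $\int\pi_y\dd\mu(y)=1$ almost
everywhere, Fubini's theorem gives
\[
 \int\Psi(x,U)\dd x=\int\biggl(\int\Psi(x,U)\,\pi_y\dd x\biggr)\dd\mu(y),
\]
and the inner integral converges absolutely for $\mu$-almost every $y$. Fix such
a $y$. By Proposition~\ref{prop:center}, the sequence $(v_n)_{|n|\le N}$,
extended by zero, is a path of variation $\lesssim1$, and
\[
 \biggl|\sum_{|n|\le N}\int_{y+E_n}\Psi(x,U)\,\pi_y\dd x\biggr|
 \lesssim L_\Psi+\biggl|\sum_{|n|\le N}q_{n,y}(v_n)\biggr|
 \lesssim L_\Psi+\mathfrak V.
\]
Let $N\to\infty$ and integrate in $y$.
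\end{proof}

\section{Far fields, test sources, and proof of the general theorem}
\label{sec:far}

For the remaining assertions we measure errors by the convex functional
\[
 \mathcal N(R;S):=\int_S\bigl(k^{p-1}|R|+|R|^p\bigr)\dd x.
\]
By \eqref{eq:increment},
\begin{equation}\label{eq:perturb}
 \int_S|\Psi(x,Z+R)-\Psi(x,Z)|\dd x\lesssim L_\Psi\,\mathcal N(R;S)
 \qquad\text{whenever }|Z|\le k.
\end{equation}

\subsection{The far field of a source}

\begin{lemma}\label{lem:far}
Let $\nu$ be concentrated on $O_j$, with $\|\nu\|\le1$ and $v:=\nu(\R^d)$. Then
\[
 \mathcal N\bigl(K*\nu-Kv;\,\R^d\setminus2O_N\bigr)\lesssim\sum_{i>j-N}\gamma_i
 \qquad(N\le j).
\]
\end{lemma}

\begin{proof}
We have $|K*\nu-Kv|\le\int|R_z|\dd|\nu|(z)$, where $R_z:=K(\cdot-z)-K$. By
Jensen's inequality it is enough to prove the bound for $R_z$ with
$z\in E_{j'}$, $j'\ge j$. The domain of integration is covered by the shells
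$E_n$ with $n<N$, on which $k^{p-1}|R_z|\le V_n^{-1}\rho(\cdot,z)$. By
Lemma~\ref{lem:shell}, the integral of $k^{p-1}|R_z|$ is
$\lesssim\sum_{n<N}\gamma_{j'-n}\le\sum_{i>j-N}\gamma_i$.

If $x\notin2O_N$, neither $x$ nor $x-z$ lies in $O_N$. Thus
$R_z(x)=\sum_{n<N}(H_n(x-z)-H_n(x))$, and at most two terms of this sum are
nonzero. By \eqref{eq:kernel}, the integral of $|R_z|^p$ is at most
\[
 2^{p-1}\sum_{n<N}\bigl(2V_n^{-1/p}\bigr)^{p-1}\|H_n(\cdot-z)-H_n\|_1
 \lesssim\sum_{n<N}\vartheta\bigl(D_n(z)\bigr)\le\sum_{i>j-N}\gamma_i.\qedhere
\]
\end{proof}

\subsection{Sources that realize a path}

\begin{lemma}\label{lem:lower}
For every $y\in\R^d$ and every path $\mathbf v$ with $D(\mathbf v)=1$ there is
$f\in L_c^\infty(\R^d;\R^m)$ with $\int f=0$, $\|f\|_1\le1$ and
\[
 \biggl|\int\Psi(x,K*f)\dd x-\sum_nq_{n,y}(v_n)\biggr|\lesssim L_\Psi.
\]
\end{lemma}

\begin{proof}
Assume $y=0$. Write $v_j-v_{j+1}=c_j\theta_j$ with $c_j\ge0$ and $|\theta_j|=1$,
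so that $\sum_jc_j=1$. Put
\[
 f_j:=V_j^{-1}\one_{O_j}\theta_j,\qquad Z_j:=\sum_{n\le j}H_n\theta_j.
\]
Then $\mathcal N(K*f_j-Z_j;\R^d)\lesssim1$. Indeed, outside $2O_j$ we have
$Z_j=K\theta_j$, and Lemma~\ref{lem:far} applies with $N=j$. Inside $2O_j$ we use
$|Z_j|\le V_j^{-1/p}$ together with two consequences of \eqref{eq:weak}, namely
$|K*f_j|\lesssim V_j^{-1/p}$ and $\int_{2O_j}k^{p-1}\lesssim V_j^{1/p}$.

Let $f:=\sum_jc_jf_j$ and $Z:=\sum_jc_jZ_j$. Then $\|f\|_1\le1$ and $|Z|\le k$.
Telescoping gives $\int f=0$ and $Z=\sum_nH_nv_n$, whence
$\int\Psi(x,Z)\dd x=\sum_nq_{n,0}(v_n)$. By convexity,
$\mathcal N(K*f-Z;\R^d)\lesssim1$, and \eqref{eq:perturb} finishes the proof.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Integrability.}
Let $\nu\in\mathcal X$ and $v:=\nu(\R^d)$. By homogeneity we may assume
$\|\nu\|\le1$. The function $\Psi(\cdot,K*\nu)$ is locally integrable. By
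Lemma~\ref{lem:far} and \eqref{eq:perturb}, outside a bounded set it differs
from $\Psi(\cdot,Kv)$ by an integrable function. Each term of the series
defining $\mathfrak T(y,v)$ is at most $L_\Psi|v|^p$, so the cutoff does not
affect convergence. Consequently
\[
 \Psi(\cdot,K*\nu)\in L^1(\R^d)\quad\Longleftrightarrow\quad
 \mathfrak T(y,v)<\infty
\]
for $y=0$, and by translation for every $y$. The left side does not involve $y$,
every $v$ is the total mass of some $\nu\in\mathcal X$, and
$\mathfrak T(y,0)=0$. This proves all the claims about integrability and about
$\mathfrak T$.

\smallskip
\emph{Step 2: The best constants.}
Corollary~\ref{cor:upper} gives $C_\circ^*\lesssim L_\Psi+\mathfrak V$, and under
the condition in (ii) it gives $C_\circ^*\le C^*\lesssim L_\Psi+\mathfrak V$.
Lemma~\ref{lem:lower} gives $\mathfrak V\lesssim L_\Psi+C_\circ^*$.

\smallskip
\emph{Step 3: Smooth sources.}
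Let $\nu$ be as in Step~1 and let $\nu_\delta:=\nu*\chi_\delta$, $0<\delta\le1$,
where $\chi_\delta$ is a standard nonnegative mollifier. These smooth sources
have total mass $v$ and norm at most $\|\nu\|$, and together with $\nu$ they are
supported in one set $O_j$. By Fubini's theorem
$K*\nu_\delta=(K*\nu)*\chi_\delta$, which tends to $K*\nu$ in $L^p_{\rm loc}$. By
\eqref{eq:increment} and H\"older's inequality,
$\Psi(\cdot,K*\nu_\delta)\to\Psi(\cdot,K*\nu)$ in $L^1(2O_N)$ for each $N\le j$.
Outside $2O_N$, compare both functions with $\Psi(\cdot,Kv)$ by
Lemma~\ref{lem:far} and \eqref{eq:perturb}. This gives
\[
 \limsup_{\delta\to0}\|\Psi(\cdot,K*\nu_\delta)-\Psi(\cdot,K*\nu)\|_1
 \lesssim L_\Psi\sum_{i>j-N}\gamma_i,
\]
and the right side tends to zero as $N\to-\infty$. In both (i) and (ii), any
constant that works for smooth sources therefore works for $\nu$.
\end{proof}

\section{Scalar sources and homogeneous kernels}\label{sec:scalar}

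To deduce the first two theorems we reduce scalar paths to constant ones and
check the kernel hypotheses.

\begin{lemma}\label{lem:scalar}
Let $m=1$, and let $\mathfrak P$ be the supremum of
$|\sum_{n=N}^Mq_{n,y}(\sigma)|$ over $y\in\R^d$, $\sigma=\pm1$ and $N\le M$. Then
$2^{-p}\mathfrak P\le\mathfrak V\le2p\,\mathfrak P$.
\end{lemma}

\begin{proof}
The paths $\sigma\one_{[N,M]}$ have variation $2$, which gives the first
inequality. If $D(\mathbf v)=1$, then $|v_n|\le1$, so each of the two sequences
$((\sigma v_n)_+^p)_n$ has variation at most $p$. Since
$q_{n,y}(v_n)=\sum_{\sigma=\pm1}(\sigma v_n)_+^p\,q_{n,y}(\sigma)$, summation by
parts gives the second inequality.
\end{proof}

Let $K$ and $\Phi$ be as in Section~\ref{sec:homogeneous}. The map
$(t,\omega)\mapsto T_t\omega$ is a diffeomorphism of
$(0,\infty)\times\Sph^{d-1}$ onto $\R^d\setminus\{0\}$. We have $\det T_t=t^d$,
and the normal component of $T_t^{-1}\partial_tT_t\omega$ is
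$t^{-1}\sum_ja_j\omega_j^2$. Hence
\begin{equation}\label{eq:polar}
 \dd x=t^{d-1}\sum_ja_j\omega_j^2\dd t\dd\omega.
\end{equation}
Take $A_n:=T_{2^{-n}}\overline{B(0,1)}$ and $H_n:=K\one_{E_n}$. Then
\eqref{eq:contraction} holds with $C_s=1$ and $b_*=\min_ja_j$. The kernel $K$ is
bounded and Lipschitz on $\overline{E_0}$, and
$|E_0\mathbin\triangle(h+E_0)|\lesssim|h|$. Therefore
$\|H_0(\cdot-h)-H_0\|_1\lesssim\min(1,|h|)$. Since $H_n=2^{nd/p}H_0\circ T_{2^n}$,
$V_n=2^{-nd}V_0$ and $D_n(h)=|T_{2^n}h|$, condition \eqref{eq:kernel} holds with
$\vartheta(t)=\min(1,t)$.

\begin{proof}[Proof of Theorem~\ref{thm:aniso}]
Take $\Psi(x,u)=\Phi(u)$. By \eqref{eq:polar}, $q_{n,y}(\sigma)$ equals $\log2$
times the integral in \eqref{eq:cancel}, for all $n$ and $y$. Thus
$\mathfrak P=0$ if \eqref{eq:cancel} holds, and $\mathfrak P=\infty$ otherwise.
Now use Lemma~\ref{lem:scalar} and parts (i) and (iii) of
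Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
Take $\Psi(x,u)=\one_\Omega(x)\Phi(u)$, so that $L_\Psi=L_\Phi$. All tails
$\mathfrak T(0,v)$ are finite, because $|\Omega|<\infty$ and $K$ is bounded
outside $O_1$. Since $C_c^\infty\subset L_c^\infty\subset\mathcal X$, parts (ii)
and (iii) of Theorem~\ref{thm:main} and Lemma~\ref{lem:scalar} give
$L_\Phi+C_\Omega^*\asymp L_\Phi+\mathfrak P$. Up to null sets, a block of
consecutive shells is an annulus, and any annulus consists of such a block
(possibly empty) and parts of at most two more shells. The integral of
$|\Phi(\pm K)|$ over one shell is $O(1)$. Hence
$\mathfrak P\le\mathfrak P_\Omega\le\mathfrak P+O(1)$, and the theorem follows.
\end{proof}

\section*{Declaration of AI use}
The proof and the text of this note were produced by Claude, an AI model made by
Anthropic.

\end{document}
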